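\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fl}{\mathfrak l}
\newcommand{\un}{\underline n}
\newcommand{\uu}{\underline u}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Quantum invariants of 3-manifolds modulo an integer:\\ a complexity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of computing the $SO(3)$ Witten--Reshetikhin--Turaev invariant at a prime $p\ge5$ modulo a fixed integer $N$. If $N$ is a power of $p$, the invariant of any closed oriented 3-manifold can be computed in polynomial time from a triangulation or from a surgery diagram. If $N$ has another prime factor $\ell$, the problem is at least as hard as counting the solutions of a Boolean formula modulo $\ell$, even for integral homology spheres.

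We also show that the Casson--Walker invariant of a triangulated rational homology sphere, and any fixed degree of its LMO invariant, can be computed in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Witten--Reshetikhin--Turaev (WRT) invariants are hard to compute. G.~Kuperberg~\cite{Ku} proved $\#P$-hardness even for approximations of the Jones polynomial at all but a few principal roots of unity, and G.~Alagic and C.~Lo~\cite{AL} proved results of this kind for 3-manifolds. C.~Galindo~\cite{Ga} recently established a dichotomy for exact evaluation, in which the tractable theories reduce to Gauss sums. Other efficient algorithms restrict the input. It must have bounded treewidth~\cite{BMS} or, for one special Turaev--Viro invariant, bounded first Betti number~\cite{MS}.

At a prime $p$ the WRT invariant $\tau_p(M)$ is a cyclotomic integer~\cite{Mu,MR}, so one may ask which of its residues can be computed efficiently. The model for this question is L.~Valiant's theorem~\cite{Va} that the permanent is easy modulo powers of $2$ and hard modulo other integers. The question was studied for the Tutte polynomial in~\cite{Go}. As far as we know it has not been answered for 3-manifold invariants. We answer it here for every prime $p\ge5$ and every modulus.

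The residues modulo powers of $p$ carry topological information. H.~Murakami~\cite{Mu} found the Casson--Walker invariant among them, T.~Ohtsuki~\cite{Oh1} extracted from them his perturbative series, and T.~Cochran and P.~Melvin~\cite{CM} proved that they are invariants of finite type. These works estimate Gauss sums for surgery on an algebraically split link, and so do we. However, they reach such a link by adding lens spaces and applying Kirby moves with no control over the size of the diagram. Our first task is to obtain this control, and then to show that only polynomially many terms of the surgery formula matter.

Our second task is to show that all other residues are hard. Hardness of exact evaluation does not imply this, as the case of the permanent shows. The density arguments of~\cite{Ku} concern complex matrices and do not apply directly to a given prime. We use an explicit reduction which works for every prime $\ell\ne p$.

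\subsection{Notations, definitions and basic properties}

\subsubsection{Arithmetic notations}

We fix a prime $p\ge5$ and set
\[
\zeta=e^{2\pi i/p},\qquad \xi=\zeta^{(p+1)/2},\qquad \cO=\Z[\zeta],\qquad h=\zeta-1 .
\]
The ideal $(h)$ is the only prime of $\cO$ above $p$. We denote its valuation by $v$, so that $v(p)=p-1$. Fractions in the exponents of $\zeta$ and $\xi$ are taken modulo $p$. The set of \emph{colors} is
\[
\Lambda=\{1,3,\dots,p-2\},\qquad r=|\Lambda|=(p-1)/2 .
\]
It is a set of representatives for $\F_p^*/\{\pm1\}$. We write $\un=(n_1,\dots,n_m)$ and $|\un|=\sum n_j$.

\subsubsection{Topological notations}

All 3-manifolds obtained by surgery are closed, connected and oriented. For a framed oriented link $L\subset S^3$ with $m$ components, $A$ is its linking matrix and $M_L$ is the result of the surgery. The link is \emph{algebraically split} if $A$ is diagonal.

Link diagrams are drawn with straight segments, so a diagram with $s$ segments has $O(s^2)$ crossings. Framings are written in binary. The word \emph{polynomial} refers to the length of the input. The primes $p$, $\ell$ and all truncation orders are fixed.

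\subsubsection{The colored Jones polynomial and the Reshetikhin formula}

Let $J_L(\un;q)$ be the colored Jones polynomial of $L$, where $n_j$ is the dimension of the $su(2)$ module on the $j$-th component~\cite{KM}. The zero-framed unknot has the value
\[
[n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},
\]
and raising the $j$-th framing by one multiplies $J_L$ by $q^{(n_j^2-1)/4}$. A component of color $1$ can be erased. If all colors are odd, then $J_L\in\Z[q^{\pm1}]$~\cite{Le1}.

Suppose that all framings are zero and put $q=e^{2\pi i/K}$. The Reshetikhin formula, in the form given by L.~Rozansky~\cite[Theorem 1.1]{Ro1}, is the following identity of formal series in $K^{-1}$:
\begin{equation}\label{resh}
J_L(\un;q)=\int_{|\vec a_j|=n_j}\prod_{j=1}^m\frac{d\vec a_j}{4\pi n_j}\,
\exp\Big(\frac{\pi i}2\sum_{s\ge2}K^{1-s}X_s\Big)\sum_{s,t\ge0}K^{-s-t}X_{s,t}.
\end{equation}
The integral is over spheres in $su(2)$. The functions $X_s$ and $X_{s,t}$ are homogeneous polynomials of degree $s$ in $\vec a_1,\dots,\vec a_m$, and $X_2=\sum_{i\ne j}A_{ij}\,\vec a_i\cdot\vec a_j$. We need only the following known consequence ({\it cf.}~\cite{Oh1,CM}).

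\begin{proposition}\label{degree}
If $A=0$, then
\[
J_L(\un;q)=\sum_{d\ge0}Q_d(\un)\,(q-1)^d,
\]
where $Q_d\in\Q[\un]$ is odd in each variable, has total degree at most $m+3d/2$, and maps $\Z_p^m$ to $\Z_p$.
\end{proposition}

\begin{proof}
We have $X_2=0$, and $s\le\frac32(s-1)$ for $s\ge3$. So the coefficient of $K^{-d}$ in the integrand has degree at most $3d/2$. A monomial of degree $b_j$ in $\vec a_j$ integrates to a multiple of $\prod n_j^{b_j+1}$, which vanishes unless all $b_j$ are even. The change of variable from $K^{-1}$ to $q-1$ preserves these properties. Finally, $Q_d$ takes integer values at positive odd integers, and these are dense in $\Z_p$.
\end{proof}

\subsubsection{The WRT invariant}

From now on quantum numbers are evaluated at $q=\zeta$ unless we say otherwise. We use $[n]=(\xi^n-\xi^{-n})/(\xi-\xi^{-1})$ for all $n\in\F_p$. This is a unit of $\cO$ for $n\ne0$. Put $\theta_n=\zeta^{(n^2-1)/4}$. The numbers $\theta_n$, $n\in\Lambda$, are distinct $p$-th roots of unity. Define
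\[
\br L=\sum_{\un\in\Lambda^m}[n_1]\cdots[n_m]\,J_L(\un;\zeta),\qquad
\cD=\sum_{n\in\Lambda}[n]^2=-\frac{p}{(\xi-\xi^{-1})^2}.
\]

The numbers $J_L(\un;\zeta)$ are the link invariants of the $SO(3)$ modular category. Its simple objects are self-dual and indexed by $\Lambda$, and their twists are $\theta_n$. The fusion coefficient $N_{abc}$ is $1$ if
\begin{equation}\label{fusion}
|a-b|<c<a+b,\qquad a+b+c<2p,
\end{equation}
and $0$ otherwise. We use the following standard facts~\cite{BHMV,Tu}.
\begin{itemize}
\item[(a)] The sum $\br L$ is invariant under handle slides.
\item[(b)] A zero-framed meridian of color $b$ on a strand of color $a$ contributes the factor $[ab]/[a]$.
\item[(c)] Suppose that a zero-framed circle encircles a band formed by two oppositely directed strands of color $a$. Summing over its color $b$ with weight $[b]$ has the effect of erasing the circle, cutting the band and multiplying by $\cD/[a]$.
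\item[(d)] The Verlinde formula: $\sum_{n\in\Lambda}[na][nb][nc]/[n]=\cD\,N_{abc}$.
\end{itemize}

For $a\not\equiv0\pmod p$, replacing $\sum_\Lambda$ by $\frac12\sum_{\F_p}$ and completing the square gives
\begin{equation}\label{gauss}
\sum_{n\in\Lambda}[n][nb]\,\theta_n^a=\kappa_a\,\theta_b^{-1/a}\,[b/a],\qquad
\kappa_a=-\frac{\xi^{-a/2-1/a}}{\xi-\xi^{-1}}\sum_{n\in\F_p}\xi^{an^2/2}.
\end{equation}
Here $\kappa_a$ is a unit of $\cO[1/p]$ and $v(\kappa_a)=(p-3)/2$. Taking $b=1$, we see that the same is true of $\br{\;}$ for the $a$-framed unknot. Let $\gamma_\pm$ be these values for $a=\pm1$. The WRT invariant is
\begin{equation}\label{wrt}
\tau_p(M_L)=\frac{\br L}{\gamma_+^{\,m-\sigma}\,\gamma_-^{\,\sigma}}\in\cO,
\end{equation}
where $\sigma$ is the number of negative eigenvalues of $A$. Other common normalizations with $\tau_p(S^3)=1$ differ from this one by a root of unity determined by the first Betti number.

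\subsubsection{Counting modulo a prime}

Let $\ell$ be a prime. A problem is \emph{$\#_\ell P$-hard} if, using it as an oracle, one can count the satisfying assignments of a CNF formula modulo $\ell$ in polynomial time. A polynomial algorithm for such a problem would imply $NP=RP$~\cite{VV}.

\begin{lemma}[J.~Faben~\cite{Fa}]\label{faben}
Counting the independent sets of a graph modulo $\ell$ is $\#_\ell P$-hard.
\end{lemma}

\begin{proof}
Take a vertex for each literal and join $x$ to $\neg x$. For each clause, and for each pair $\{x,\neg x\}$, add a clique on $\ell-1$ new vertices and join all of them to the literals concerned. This clique contributes the factor $\ell$ if none of these literals is chosen, and $1$ otherwise. Hence the number of independent sets is congruent to the number of satisfying assignments.
\end{proof}

\subsection{Results}

In both theorems a manifold may be given either by a triangulation or by a surgery diagram.

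\begin{theorem}\label{main}
Let $p\ge5$ be a prime and let $I$ be a non-zero proper ideal of $\cO$.
\begin{itemize}
\item[(1)] If $I=(h^k)$, then $\tau_p(M)\bmod I$ can be computed in polynomial time for all closed oriented 3-manifolds $M$.
\item[(2)] Otherwise $I$ is contained in a prime ideal $\fl$ which lies above a prime $\ell\ne p$. In this case computing $\tau_p(M)\bmod I$ is $\#_\ell P$-hard, even for integral homology spheres.
\end{itemize}
\end{theorem}

\begin{corollary}
Assume that $NP\ne RP$ and let $N\ge2$ be an integer. Then $\tau_p\bmod N$ is computable in polynomial time if and only if $N$ is a power of $p$.
\end{corollary}

\begin{theorem}\label{lmo}
For every fixed $k$, the part of degree at most $k$ of the LMO invariant of a rational homology sphere can be computed in polynomial time. In particular, this holds for the Casson--Walker invariant, for each coefficient of the Ohtsuki series, and for each rational finite type invariant of integral homology spheres.
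\end{theorem}

\begin{remark}
Theorem~\ref{lmo} is a fairly direct combination of the {\AA}rhus integral with the construction in the Appendix, but we have not found it stated. When $H_1(M;\F_p)=0$, the Ohtsuki series determines $\tau_p(M)$ $p$-adically~\cite{Ro2}, so for these manifolds Theorem~\ref{main}(1) is closely related to Theorem~\ref{lmo}. Our proof of Theorem~\ref{main}(1) makes no assumption on homology. We do not treat composite levels or other Lie algebras.
\end{remark}

The proofs go as follows. The sum $\br L$ is unchanged by moves which alter the linking matrix by multiples of $p$. Together with two rounds of simultaneous handle slides, these moves make $L$ algebraically split at a polynomial cost. Proposition~\ref{degree} then shows that only the terms with $d\le4k-4$ contribute to $\tau_p$ modulo $h^k$. These terms are determined by sublinks with at most $3k-3$ components.

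For hardness, we write the number of independent sets of a graph modulo $\ell$ as a linear combination of $p^2$ sums $\br L$. The corresponding manifolds have large homology. To remove it, we find a tree of unknots which changes a framing as far as homology modulo $p$ is concerned, but only rescales $\br L$ modulo $\fl$. This last step uses the Schreier conjecture, which is a consequence of the classification of finite simple groups.

\section{Polynomial algorithms}

\subsection{Changing the linking matrix}

The moves in the first lemma are special cases of the congruences of M.~Lackenby~\cite{La} and P.~Gilmer~\cite{Gi}.

\begin{lemma}\label{twist}
Let $A'\equiv A\pmod p$ be a symmetric integer matrix with polynomially bounded entries. In polynomial time one can construct a link $L'$ with linking matrix $A'$ and $\br{L'}=\br L$.
\end{lemma}

\begin{proof}
Since $\theta_n^p=1$, the framings matter only modulo $p$. A full twist on two strands of colors $a,b$ acts on the summand of color $c$ by $\theta_c/\theta_a\theta_b$, so $p$ full twists act trivially. For each pair $i<j$, push a finger of $L_i$ along a straight segment above the diagram until it meets $L_j$, and insert $A'_{ij}-A_{ij}$ full twists there. The off-diagonal entries of $A$ are bounded by the number of crossings, so we add polynomially many segments.
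\end{proof}

\begin{lemma}\label{slide}
Let $U$ be an upper or lower unitriangular matrix over $\F_p$. In polynomial time one can construct a link $L'$ with linking matrix $U^TAU$ modulo $p$ and $\br{L'}=\br L$.
\end{lemma}

\begin{proof}
Suppose that $U$ is upper triangular and lift its entries to $\{0,\dots,p-1\}$. Reduce the framings modulo $p$ and add curls to make them blackboard framings. Draw $\sum_{j>i}U_{ij}$ parallel copies of each $L_i$ on one side of it.

For $j=m,m-1,\dots,2$ in this order, and for each $i<j$, band-sum $L_j$ with $U_{ij}$ copies of $L_i$. Always take the outermost unused copy. Each band follows a straight segment above everything drawn before, with a half twist if the orientations require one.

When a copy of $L_i$ is used, $L_i$ has not yet been altered, and the annulus between the two misses the rest of the current link. So every band sum is a handle slide. There are fewer than $pm^2$ copies and bands. The lower triangular case follows by reversing the numbering.
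\end{proof}

\begin{proposition}\label{split}
In polynomial time one can construct an algebraically split link $L'$ with $m$ components and $\br{L'}=\br L$. The linking matrices of $L$ and $L'$ have the same determinant modulo $p$.
\end{proposition}

\begin{proof}
Since $p$ is odd, we can find $P\in GL_m(\F_p)$ such that $P^TAP$ is diagonal modulo $p$. Gaussian elimination gives $P=\Pi\,U_-U_+D$, where $\Pi$ is a permutation matrix, $U_\pm$ are unitriangular and $D$ is diagonal. The matrix $\Pi\,U_-U_+$ also diagonalizes $A$. Renumber the components, apply Lemma~\ref{slide} twice, and then apply Lemma~\ref{twist}.
\end{proof}

\subsection{Truncation of the surgery formula}

Let $R$ be the set of odd integers $n$ with $-p<n\le p$. It is a complete system of residues modulo $p$. For a polynomial $g$ and an integer $f$ put
\[
E_f(g)=\frac12\sum_{n\in R}g(n)\,[n]\,\theta_n^f .
\]
If $g$ is odd, then $E_f(g)=\sum_{n\in\Lambda}g(n)[n]\theta_n^f$, because $[p]=0$. The next estimate is of the type used in~\cite{Mu,Oh1,CM}. It holds also when $p$ divides $f$.

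\begin{lemma}\label{val}
If $g$ has degree at most $a$ and maps $\Z_p$ to $\Z_p$, then $v(E_f(g))\ge(p-2-a)/2$.
\end{lemma}

\begin{proof}
For generic $q$ and odd $n$, the binomial theorem gives
\[
[n]\,q^{f(n^2-1)/4}=\frac{q^{(1+n)/2}-q^{(1-n)/2}}{q-1}\,q^{f(n^2-1)/4}=\sum_{j\ge0}g_j(n)(q-1)^j,
\]
where $g_j$ is a polynomial of degree at most $2j+1$ which maps $\Z_p$ to $\Z_p$. Hence
\[
2E_f(g)=\sum_{j\ge0}h^j\sum_{n\in R}g(n)g_j(n)\quad\text{in }\Z_p[\zeta].
\]
If $a+2j+1\le p-2$, then $gg_j$ has coefficients in $\Z_p$ by Lagrange interpolation. Its sum over $R$ is then divisible by $p$, since the power sums of degrees $0,\dots,p-2$ vanish in $\F_p$. Such a term has valuation at least $p-1$. For the remaining terms $j\ge(p-2-a)/2$.
\end{proof}

Let $L$ be algebraically split with framings $f_1,\dots,f_m$, and let $Q_d$ be the polynomials of Proposition~\ref{degree} for the same link with zero framings. Write $E=E_{f_1}\otimes\dots\otimes E_{f_m}$. Since $Q_d$ is odd in each variable,
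\begin{equation}\label{series}
\br L=\sum_{d\ge0}h^d\,E(Q_d)\quad\text{in }\Z_p[\zeta].
\end{equation}

\begin{proposition}\label{trunc}
We have $v\big(h^dE(Q_d)\big)\ge m(p-3)/2+d/4$.
\end{proposition}

\begin{proof}
Newton's difference formula writes $Q_d$ as a $\Z_p$-linear combination of products $\prod_j\binom{n_j}{a_j}$ with $\sum a_j\le m+3d/2$. By Lemma~\ref{val}, the value of $E$ on such a product has valuation at least
\[
\frac12\Big(m(p-2)-m-\frac{3d}2\Big)=\frac{m(p-3)}2-\frac{3d}4 .\qedhere
\]
\end{proof}

\begin{proposition}\label{coef}
For fixed $d$, the number $E(Q_d)\in\Q(\zeta)$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Put $D=\lfloor3d/4\rfloor$. The ratio $Q_d/(n_1\cdots n_m)$ is a polynomial of degree at most $D$ in $n_1^2,\dots,n_m^2$. Therefore
\[
Q_d=\sum_{|\uu|\le D}c_{\uu}\prod_{j=1}^mB_{u_j}(n_j),\qquad
B_u(n)=n\prod_{s=0}^{u-1}\big(n^2-(2s+1)^2\big).
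\]
This sum has at most $(m+1)^D$ terms, and $E(Q_d)=\sum c_{\uu}\prod_jE_{f_j}(B_{u_j})$. The factors in the last product belong to a fixed finite set. It remains to find the numbers $c_{\uu}$.

For an integer $w\ge0$, the value $B_u(2w+1)$ vanishes exactly when $u>w$. So $c_{\uu}$ is determined, through a triangular system of bounded size, by the values of $Q_d$ at the colorings $n_j=2w_j+1$ with $0\le w_j\le u_j$. In such a coloring all but at most $D$ components have color $1$, and the other colors are at most $2D+1$. By the cabling formula~\cite{KM}, the corresponding colored Jones polynomial is a fixed linear combination of ordinary Jones polynomials of cables of polynomial size.

The Jones polynomial of a diagram with $c$ crossings can be computed modulo $(q-1)^{d+1}$ in time $c^{O(d)}$ ({\it cf.}~\cite{BN}). Indeed, at most $c$ crossing changes turn the link into an unlink. In the skein relation each change produces one smoothed diagram, whose coefficient is divisible by $q-1$. So the recursion on smoothed diagrams can be stopped at depth $d$.
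\end{proof}

\subsection{The perturbative invariant}

We recall the {\AA}rhus integral~\cite{BGRT}. Let $L$ be the closure of a framed pure tangle $T$, and suppose that $\det A\ne0$. Let $\check Z(T)$ be the normalized Kontsevich integral of $T$. It is obtained from the usual one by multiplying by a fixed series $\nu$ on every strand and by the $m$-fold cable of $\nu$. The inverse PBW map turns it into a series of uni-trivalent graphs whose legs are labelled by $1,\dots,m$. Let $P$ be the part of this series formed by the graphs without struts, that is, without components consisting of a single edge.

Glue the legs of each graph of $P$ in pairs in all possible ways, with weight $-(A^{-1})_{ij}$ for a pair labelled $i,j$. This gives a series $\mathcal A(L)$ of trivalent graphs. Divide it by the series of the $+1$- and $-1$-framed unknots, raised to the powers $m-\sigma$ and $\sigma$. The result is the LMO invariant of $M_L$, with its part of degree $k$ multiplied by $|\det A|^{-k}$.

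\begin{proposition}\label{aarhus}
For fixed $k$, the series $\mathcal A(L)$ can be computed up to degree $k$ in polynomial time.
\end{proposition}

\begin{proof}
A trivalent graph of degree at most $k$ has at most $2k$ vertices, and gluing does not change the number of trivalent vertices. A graph without struts with at most $2k$ trivalent vertices has at most $6k$ legs, so its degree is at most $4k$. Thus we need $\check Z(T)$ only up to degree $4k$.

We obtain a tangle $T$ of polynomial size by pulling an arc of each component into a common box. Slice $T$ into polynomially many crossings, cups, caps and changes of parenthesization, and fix a rational associator up to degree $4k$. Up to this degree, each slice, each framing factor and each normalization factor is the identity plus an explicit sum of polynomially many diagrams of positive degree. A term of degree at most $4k$ in their product uses a non-identity term from at most $4k$ factors. So the truncation of $\check Z(T)$ is an explicit sum of polynomially many diagrams, with coefficients of polynomial length.

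Each of these diagrams touches at most $8k$ strands. Its image under the inverse PBW map can therefore be read from a fixed table. Each resulting graph admits a bounded number of gluings, and $A^{-1}$ is computable in polynomial time.
\end{proof}

\section{Hardness modulo other primes}

Throughout this section $\fl$ is a prime ideal of $\cO$ above $\ell\ne p$, and $\F=\cO/\fl$. All units of $\cO[1/p]$ have non-zero images in $\F$.

\subsection{Links which count independent sets}

\begin{proposition}\label{count}
Let $\Gamma$ be a graph with at least one edge, and let $i(\Gamma)$ be the number of its independent sets. In polynomial time one can construct framed links $L_{f,g}$, $0\le f,g<p$, and an element $c\in\F^*$ such that
\begin{equation}\label{fourier}
\sum_{f,g=0}^{p-1}\theta_{p-2}^{-f}\,\theta_3^{-g}\,\br{L_{f,g}}=c\cdot i(\Gamma)\quad\text{in }\F .
\end{equation}
\end{proposition}

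\begin{proof}
Introduce a variable $x_a$ for each vertex $a$ of $\Gamma$, and two more variables $y,z$. Form a list of triples: $(x_a,x_b,z)$ for each edge $ab$, and $(x_a,y,y)$ for each vertex $a$. Let $s(w)$ be the number of occurrences of a variable $w$ in the list. By repeating the triples of the second kind we arrange that
\begin{equation}\label{occ}
s(x_a)\equiv2\pmod{|\F|-1}\quad\text{for all }a .
\end{equation}

For each triple draw a zero-framed unknot with three zero-framed meridians labelled by its entries. Place these pieces in disjoint balls. Join the $s(w)$ meridians labelled $w$ into one component by $s(w)-1$ bands, and put a small zero-framed circle around each band. Change the framings of the components labelled $y$ and $z$ to $f$ and $g$. This is the link $L_{f,g}$.

Fix colors for the variables and sum over the colors of all other components. By property (c), the small circles cut all the bands. The variable $w$ then carries the weight $[w]\,(\cD/[w])^{s(w)-1}$. By (b) and (d), a piece whose meridians have colors $a,b,c$ contributes $\cD N_{abc}$. Therefore
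\[
\br{L_{f,g}}=\cD^{\,e}\sum_{\text{colorings}}\theta_y^f\,\theta_z^g\prod_w[w]^{2-s(w)}\prod_{\text{triples}}N,
\]
where $e$ is the number of bands plus the number of triples.

The sum over $f,g$ in~\eqref{fourier} selects $y=p-2$ and $z=3$, and produces a factor $p^2$. By~\eqref{fusion}, $N_{x,p-2,p-2}=1$ exactly when $x\in\{1,3\}$. For $x,x'\in\{1,3\}$ we have $N_{x,x',3}=1$ unless $x=x'=1$. So the surviving colorings are those in which the vertices of color $1$ form an independent set. By~\eqref{occ}, the weights $[x_a]^{2-s(x_a)}$ are equal to $1$ in $\F$. This proves~\eqref{fourier} with $c=p^2\cD^e[p-2]^{2-s(y)}[3]^{2-s(z)}$.
\end{proof}

\subsection{A tree which changes homology}

Let $V=\F^\Lambda$, and consider the following invertible operators on $V$:
\[
S=([ab])_{a,b\in\Lambda},\qquad \Theta=\mathrm{diag}(\theta_n),\qquad Y=\mathrm{diag}(\xi^n+\xi^{-n}).
\]
Since $\xi$ has order $p$ in $\F$ and $r\ge2$, neither $\Theta$ nor $Y$ is a scalar.

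In characteristic zero, $S$ and $\Theta$ are the Fourier transform and a quadratic phase acting on odd functions on $\F_p$. They generate the odd part of the Weil representation, whose projective image is $PSL_2(\F_p)$ (see, {\it e.g.},~\cite{LW}). This group is simple, so the subgroup $W\subset PGL(V)$ generated by $S$ and $\Theta$ is again isomorphic to $PSL_2(\F_p)$.

The following argument is a standard reduction for linear groups, in the manner of~\cite{FT}.

\begin{lemma}\label{group}
Every non-trivial subgroup $N\subset PGL(V)$ which is normalized by $W$ contains $W$.
\end{lemma}

\begin{proof}
The group $N$ is finite. We extend scalars to the algebraic closure of $\F$.

A non-trivial projective representation of $W$ in characteristic different from $p$ has dimension at least $r$. Indeed, it lifts to $SL_2(\F_p)$. There a transvection is diagonalizable and is conjugate to its $j$-th power for every non-zero square $j\in\F_p$, so it has at least $r$ distinct eigenvalues. In particular, $V$ is irreducible under $W$, since otherwise $W$ would be triangular and hence solvable.

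Let $B\subset N$ be a minimal normal subgroup of $NW$. We apply Clifford's theorem to the preimage of $B$ in $GL(V)$. The group $W$ permutes the isotypic components of $V$, and there are fewer than $p$ of them. Since $W$ is generated by elements of order $p$, it fixes each component, so there is only one. Thus $V=V_1\otimes V_2$, where $B$ acts irreducibly on $V_1$ and $W$ acts projectively on both factors. If both had dimension less than $r$, then $W$ would act trivially on $V$. Also $\dim V_1>1$, since $B\ne1$. Hence $B$ acts irreducibly on $V$.

Suppose that $B$ is abelian. By Schur's lemma its commutator pairing is non-degenerate, $B$ is its own centralizer, and $|B|=r^2$. So $r=s^t$ for a prime $s\ne p$, and $W$ acts faithfully on $B\cong\F_s^{2t}$. The dimension bound gives $2t\ge s^t$, whence $r=2$ or $r=4$. The first case would embed $PSL_2(\F_5)$ in $GL_2(\F_2)$, and the second would give $p=9$. Both are impossible.

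Therefore $B$ is a product of $t$ non-abelian simple groups. The space $V$ is a tensor product of non-trivial projective representations of these factors, so $2^t\le r$ and $t<p$. As before, $W$ normalizes each factor. The outer automorphism group of a finite simple group is solvable (the Schreier conjecture), so $W$ acts on $B$ by inner automorphisms. Since $B$ is perfect and irreducible, its centralizer in $PGL(V)$ is trivial. Hence $W\subset B$.
\end{proof}

Given non-negative integers $f_1,j_1,\dots,f_s,j_s$, define a \emph{tree} as follows. Take a chain of unknots $U_1,\dots,U_s$ in which $U_i$ is a meridian of $U_{i+1}$. Give $U_i$ the framing $f_i+2j_i$, and add to it $j_i$ meridians with framing $(p+1)/2$, which we call leaves. All these linking numbers are $+1$. To \emph{attach} the tree to a link component is to place $U_s$ as its meridian.

\begin{proposition}\label{tree}
There is a tree with the following properties.
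\begin{itemize}
\item[(1)] Attaching it to a component of any link $L$ multiplies $\br L\bmod\fl$ by a fixed element of $\F^*$.
\item[(2)] Its linking matrix is invertible modulo $p$. Eliminating its rows and columns from the linking matrix of the enlarged link modulo $p$ leaves the matrix $A$, with the diagonal entry of that component increased by $1$.
\end{itemize}
\end{proposition}

\begin{proof}
By (b) and~\eqref{gauss} with $1/a=2$, a leaf on a component of color $b$ contributes $\theta_b^{-2}(\xi^b+\xi^{-b})$ times a fixed unit. Let $u_0\in V$ be the vector with entries $[n]$. By induction on $s$, the tree attached to a component of color $n$ contributes $u(n)/[n]$ times a fixed unit, where
\[
u=(S\Theta^{f_s}Y^{j_s})\cdots(S\Theta^{f_1}Y^{j_1})\,u_0 .
\]

Now consider the linking matrix modulo $p$. Eliminating a leaf lowers the adjacent diagonal entry by $2$. What remains is a tridiagonal matrix with diagonal $f_1,\dots,f_s$. Its leading minors satisfy $\Delta_i=f_i\Delta_{i-1}-\Delta_{i-2}$, with $\Delta_{-1}=0$ and $\Delta_0=1$. So the points $c_i=-\Delta_{i-1}/\Delta_i$ of $\mathbb P^1(\F_p)$ satisfy
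\[
c_0=0,\qquad c_i=-\frac1{f_i+c_{i-1}} .
\]
If $c_s\ne\infty$, then the matrix is invertible, and eliminating it adds $c_s$ to the diagonal entry in question.

Let $\mathcal G\subset PGL(V)\times PSL_2(\F_p)$ be generated by the pairs
\[
\big(S\Theta^fY^j,\ c\mapsto-1/(f+c)\big).
\]
This group is finite, so each of its elements is a product of generators and comes from a tree. It therefore suffices to find an element $(1,\gamma)\in\mathcal G$ with $\gamma(0)=1$.

The group $\mathcal G$ contains $(S,\,c\mapsto-1/c)$, $(\Theta,\,c\mapsto c+1)$ and $(Y,1)$. In particular, it maps onto $PSL_2(\F_p)$. Hence $\{\gamma:(1,\gamma)\in\mathcal G\}$ is a normal subgroup of $PSL_2(\F_p)$, and we only have to show that it is non-trivial.

If it were trivial, $\mathcal G$ would be the graph of a homomorphism $\pi$ from a subgroup of $PGL(V)$ to $PSL_2(\F_p)$. The kernel of $\pi$ contains $Y\ne1$ and is normalized by $W$. By Lemma~\ref{group} it contains $W$. This contradicts $\pi(\Theta)\ne1$.
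\end{proof}

\begin{proposition}\label{sphere}
Given a framed link $L$, one can construct in polynomial time a link $L^\sharp$ whose linking matrix is the identity, and an element $c\in\F^*$, such that $\br{L^\sharp}=c\,\br L$ in $\F$.
\end{proposition}

\begin{proof}
The tree of Proposition~\ref{tree} depends only on $p$ and $\fl$. For $j=1,\dots,m$ in turn we decide whether to attach it to $L_j$, that is, whether to add $1$ to $A_{jj}$. The $j$-th leading minor is an affine function of $A_{jj}$, whose slope is the preceding minor. If that minor is non-zero modulo $p$, then one of our two choices makes the $j$-th minor non-zero as well. We obtain a link whose linking matrix is invertible modulo $p$.

Proposition~\ref{split} makes this link algebraically split, with framings $f_j$ prime to $p$. For each $j$ add a distant unknot whose framing is $f_j^{-1}$ modulo $p$. By~\eqref{gauss}, this multiplies the sum by a known unit.

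The binary form $\mathrm{diag}(f_j,f_j^{-1})$ over $\F_p$ represents $1$ and has determinant $1$. So an element of $SL_2(\F_p)$ transforms it into the identity. Every element of $SL_2(\F_p)$ is a product of four unitriangular matrices, alternately upper and lower. Treating all $j$ at once, we make the linking matrix the identity modulo $p$ by four applications of Lemma~\ref{slide}. Lemma~\ref{twist} then makes it the identity over $\Z$.
\end{proof}

\subsection{Final proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Proposition~\ref{tri} of the Appendix, we may assume that $M=M_L$ is given by a surgery diagram. Compute $\sigma$, and hence the denominator in~\eqref{wrt}, from this diagram. The denominator has valuation $m(p-3)/2$.

Replace $L$ by the algebraically split link of Proposition~\ref{split}. This changes neither $m$ nor $\br L$. If $d\ge4k-3$, then $d/4>k-1$. So~\eqref{series} and Proposition~\ref{trunc} give
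\[
\tau_p(M)\equiv\frac1{\gamma_+^{\,m-\sigma}\gamma_-^{\,\sigma}}\sum_{d=0}^{4k-4}h^dE(Q_d)\pmod{h^k},
\]
and the right hand side has non-negative valuation. We compute it exactly in $\Q(\zeta)$ by Proposition~\ref{coef}, and reduce it modulo $h^k$.

(2) An oracle for $\tau_p\bmod I$ gives $\tau_p\bmod\fl$. Given a graph $\Gamma$, construct the links $L_{f,g}$ of Proposition~\ref{count} and then the links $L^\sharp_{f,g}$ of Proposition~\ref{sphere}. Surgery on each of the latter gives an integral homology sphere. If triangulations are required, we triangulate the link exteriors in polynomial time~\cite{HLP} and fill in the boundary tori along the framing curves, which have polynomial length.

Since $\gamma_+$ is invertible in $\F$, the answers to these $p^2$ queries determine all $\br{L_{f,g}}$ in $\F$. By~\eqref{fourier} they determine $i(\Gamma)$ modulo $\ell$. It remains to apply Lemma~\ref{faben}.
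\end{proof}

\begin{proof}[Proof of Theorem~\ref{lmo}]
The first claim follows from Propositions~\ref{tri} and~\ref{aarhus}. The part of degree one of the LMO invariant determines the Casson--Walker invariant~\cite{LMO}. Each coefficient of the Ohtsuki series is recovered from $|H_1(M;\Z)|$ and a part of bounded degree~\cite{Oh2}. The same holds for each rational finite type invariant of integral homology spheres~\cite{Le2}.
\end{proof}

\appendix
\section{Construction of a surgery diagram from a triangulation}

F.~Costantino and D.~Thurston~\cite{CT} showed that a triangulated 3-manifold bounds a 4-manifold of polynomial complexity. We need an algorithm which produces a link diagram, so we give a short proof of this version. It is a discrete form of the argument of A.~Hatcher and W.~Thurston~\cite{HT} with paths of Morse functions.

\begin{proposition}\label{tri}
A surgery diagram of a closed connected oriented 3-manifold $M$ can be computed from a triangulation in polynomial time.
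\end{proposition}

\begin{proof}
Let $t$ be the number of tetrahedra. Let $H$ be the complement of an open regular neighborhood of the 1-skeleton. It is a thickening of the dual graph, and we put $\Sigma=\partial H$. Let $\alpha\subset\Sigma$ be the curves cut out by the triangles, and let $\beta\subset\Sigma$ be the meridians of the edges. Their union is a graph $G$ with $12t$ edges, and the regions of $\Sigma\setminus G$ are hexagons.

Call a system $C$ of disjoint curves on $\Sigma$ \emph{complete} if all components of $\Sigma\setminus C$ are planar. Such a system determines a handlebody $U(C)$ with boundary $\Sigma$ in which its curves bound discs. Any complete system of curves bounding discs in $U(C)$ determines the same handlebody. The systems $\alpha$ and $\beta$ are complete, and $M=H\cup U(\beta)$.

Embed $H$ in $S^3$, preserving orientation, and call its exterior $X$. Choose a subsystem $\alpha_0\subset\alpha$ with connected planar complement. Push it into $X$ and perform surgery with the surface framing. This attaches 2-handles along $\alpha_0$ to both sides of a parallel copy of $\Sigma$. So it turns $X$ into the connected sum of $U(\alpha)$ and $X\cup H=S^3$, which is $U(\alpha)$. It remains to turn $U(\alpha)$ into $U(\beta)$ by surgery in a collar of $\Sigma$.

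Order the edges of $G$. Let $N_0\subset N_1\subset\cdots$ be nested regular neighborhoods in $\Sigma$, where $N_j$ surrounds all the vertices and the first $j$ edges. Put $C_j=\partial N_j$. The system $C=\bigcup C_j$ is complete, because its complement consists of discs, annuli and pairs of pants. If the order begins with the edges of $\alpha$, then $C$ contains curves parallel to $\alpha$, so $U(C)=U(\alpha)$. The same holds for $\beta$. We pass from an order of the first kind to an order of the second kind by at most $72t^2$ transpositions of adjacent edges.

Transposing the edges numbered $j$ and $j+1$ replaces $C_j$ by a system $C_j'$ and leaves the other $C_i$ unchanged. Let $F$ be the subsurface between $C_{j-1}$ and $C_{j+1}$. If $F$ is planar, then $C\setminus C_j$ is already complete, and the handlebody does not change.

Otherwise the two edges are attached to the same circle of $C_{j-1}$ with interleaved ends, and the corresponding component of $F$ is a torus with two holes. Let $b$ be a curve of $C_j'$ in this component. Up to isotopy, $b$ meets a curve of $C_j$ exactly once. So a copy of $b$ pushed into $U(C)$ is the core of a solid torus summand. Surgery on it with the surface framing gives a handlebody in which $b$ and all curves of $C\setminus C_j$ bound discs. These curves form a complete system, so this is the handlebody of the new order.

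Thus $M$ is obtained by surgery on $\alpha_0$ and on at most $72t^2$ further curves. The latter lie on parallel copies of $\Sigma$, each closer to $H$ than the preceding one, and each of them runs along every edge of $G$ at most twice. Choose the embedding of $H$ by drawing the dual graph in the plane with $O(t^2)$ crossings and thickening it. Then any two of our curves, and any curve with itself, have $O(t^2)$ crossings in the projection. The framing of a curve is its linking number with a parallel copy on the surface. All these steps take polynomial time.
\end{proof}

\end{document}
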